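\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\m}{\mathrm{m}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short evaluation of the areal Mahler measure of $1+x+y$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Lal\'in and Roy for the areal Mahler measure of $1+x+y$. When the disks are replaced by circles one variable at a time, the difference from the classical Mahler measure reduces to the integral of a trigonometric polynomial of degree two. The same idea gives their two other main evaluations, as well as the areal Mahler measure of $a+bx+cy$.
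\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the uniform probability measure on the unit circle $\TT$, and let $d\mu=dA/\pi$ be the uniform probability measure on the closed unit disk $\D$. For $P\in\C(x,y)^\times$, the (logarithmic) Mahler measure and its areal analogue, introduced by Pritsker \cite{Pritsker}, are
\[
\m(P)=\int_{\TT^2}\log|P|\,d\sigma(x)\,d\sigma(y),\qquad
\m_\D(P)=\int_{\D^2}\log|P|\,d\mu(x)\,d\mu(y).
\]
Computations of both begin with Jensen's formula
\begin{equation}\label{eq:Jensen}
\int_\TT\log|u+vy|\,d\sigma(y)=\log\max\{|u|,|v|\},
\end{equation}
and they often lead to special values of $L$-functions. The basic example is due to Smyth \cite{Smyth,Boyd81}:
\begin{equation}\label{eq:Smyth}
\m(1+x+y)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2).
\end{equation}
Here and below, $\chi_{-3}$ and $\chi_{-4}$ are the nontrivial Dirichlet characters modulo $3$ and $4$.

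The purpose of this note is to give a short proof of the areal counterpart of \eqref{eq:Smyth}, found by Lal\'in and Roy \cite{LR}.

\begin{thm}\label{thm:main}
The areal Mahler measure of $1+x+y$ is
\[
\m_\D(1+x+y)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)+\frac16-\frac{11\sqrt3}{16\pi}.
\]
\end{thm}

The proof in \cite{LR} integrates $\log|1+x|$ over part of the disk. This leads to $\int\cos^2\theta\log(2\cos\theta)\,d\theta$, which is evaluated there by integrating by parts against the dilogarithm and resumming a series through partial fractions. Lal\'in, Nair, Ringeling, and Roy \cite{LNRR} later gave two proofs of an elementary formula for $\m(k+x+y)-\m_\D(k+x+y)$, both based on random walks. The first solves a hypergeometric differential equation for the moments of $|k+x+y|$. The second is a direct integration against a probability density, and takes an areal zeta Mahler function as its input.

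Our proof computes the difference $\m-\m_\D$ without computing either term. The mean of $\log|1+x+y|$ over $\D\times\TT$ differs from each of the two measures in only one variable. Comparing it with both gives
\begin{equation}\label{eq:key}
\m(1+x+y)-\m_\D(1+x+y)=\frac12\int\max\{1-|1+x|^2,0\}\,d(\sigma+\mu)(x).
\end{equation}
No logarithm is left on the right-hand side, and its evaluation takes a few lines. The $L$-value enters only through \eqref{eq:Smyth}, whose proof we include. The whole argument rests on \eqref{eq:Jensen} and the Fourier series of $\log|1-e^{it}|$.

Lal\'in and Roy also raised the question of an areal version of the Cassaigne--Maillot formula \cite{Maillot} for $\m(a+bx+cy)$. The same comparison provides one. By rotating the variables, we may assume that the coefficients are positive.

\begin{thm}\label{thm:abc}
Let $a,b,c>0$ be the sides of a triangle of area $\Delta$, and let $\beta,\gamma$ be the angles opposite to $b,c$. Then
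\begin{multline*}
\m_\D(a+bx+cy)=\m(a+bx+cy)-\frac{a^2+5b^2+5c^2}{4\pi b^2c^2}\,\Delta\\
+\frac{2a^2-2b^2+c^2}{4\pi b^2}\,\beta+\frac{2a^2+b^2-2c^2}{4\pi c^2}\,\gamma .
\end{multline*}
If one of $a,b,c$ is at least the sum of the other two, the formula holds with $\Delta=0$, the angle opposite to that side equal to $\pi$, and the other angles equal to $0$.
\end{thm}

The case $b=c$ is \cite[Theorem 1.1]{LNRR}; we do not know of a reference for the general case. Taking $(a,b,c)=(\sqrt2,1,1)$ leads to the second evaluation in \cite{LR}.

\begin{cor}\label{cor:sqrt2}
Define, in terms of generalized hypergeometric series,
\begin{align*}
\mathcal C_{\sqrt2}={}&\frac{\Gamma(\frac34)^2}{\sqrt{2\pi^3}}\,{}_4F_3\left(\tfrac14,\tfrac14,\tfrac34,\tfrac34;\tfrac12,\tfrac54,\tfrac54;1\right)\\
&-\frac{\Gamma(\frac14)^2}{72\sqrt{2\pi^3}}\,{}_4F_3\left(\tfrac34,\tfrac34,\tfrac54,\tfrac54;\tfrac32,\tfrac74,\tfrac74;1\right).
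\end{align*}
Then $\mathcal C_{\sqrt2}=\frac{\log2}{4}$, and
\[
\m_\D(\sqrt2+x+y)=\frac{L(\chi_{-4},2)}{\pi}+\mathcal C_{\sqrt2}+\frac38-\frac{3}{2\pi}.
\]
\end{cor}

The closed form of $\mathcal C_{\sqrt2}$ was obtained in \cite{LNRR} by comparison with \cite{LR}. We prove it directly, so that the corollary depends on neither paper. Finally, we recover the third evaluation in \cite{LR}.

\begin{thm}\label{thm:cayley}
The following identity holds:
\[
\m_\D\left(y+\frac{1-x}{1+x}\right)=\frac6\pi L(\chi_{-4},2)-\log2-\frac12-\frac1\pi.
\]
\end{thm}

Section \ref{sec:comparison} contains the comparison between $\m$ and $\m_\D$, and Section \ref{sec:classical} recalls the classical values that we need. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:main}. The rest of Section \ref{sec:evaluations} treats the other three statements.

\section{A comparison result}\label{sec:comparison}

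Throughout, we write
\[
w(z)=\max\{1-|z|^2,0\}.
\]
The first lemma is the linear case of \cite[Theorem 1.1]{Pritsker}.

\begin{lem}\label{lem:one}
For $u,v\in\C$ with $v\neq0$,
\[
\int_\D\log|u+vy|\,d\mu(y)=\int_\TT\log|u+vy|\,d\sigma(y)-\frac12\,w\left(\frac uv\right).
\]
\end{lem}

\begin{proof}
We may assume that $v=1$. By \eqref{eq:Jensen}, the mean of $\log|u+y|$ on the circle $|y|=\rho$ is $J(\rho)=\log\max\{|u|,\rho\}$. Integration by parts gives
\[
\int_0^1 2\rho J(\rho)\,d\rho=J(1)-\int_{\min\{|u|,1\}}^1\rho\,d\rho=J(1)-\frac{w(u)}2.\qedhere
\]
\end{proof}

We now apply the lemma once in each variable. Exchanging measures one at a time is a familiar device, known for instance from Lindeberg's proof of the central limit theorem.

\begin{prop}\label{prop:comparison}
Let $P=p(x)+q(x)y=r(y)+s(y)x$ be a polynomial of degree one in each variable. Then
\[
\m_\D(P)=\m(P)-I_\TT-I_\D,
\]
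where
\[
I_\TT=\frac12\int_\TT w\left(\frac{r(y)}{s(y)}\right)d\sigma(y),\qquad
I_\D=\frac12\int_\D w\left(\frac{p(x)}{q(x)}\right)d\mu(x).
\]
\end{prop}

\begin{proof}
Since $\log|P|$ is bounded above on $\D^2$, we may integrate it in either order. Let
\[
M=\int_{\D\times\TT}\log|P|\,d\mu(x)\,d\sigma(y).
\]
Lemma \ref{lem:one} in the variable $x$, integrated over $y\in\TT$, gives $M=\m(P)-I_\TT$. Lemma \ref{lem:one} in the variable $y$, integrated over $x\in\D$, gives $\m_\D(P)=M-I_\D$.
\end{proof}

\section{Some preliminary results on the classical measure}\label{sec:classical}

The material in this section is standard; see \cite{Smyth,Boyd81,Maillot}. The Fourier series $-\log|1-e^{it}|=\sum_{n\ge1}\cos(nt)/n$ converges in $L^2$, so that
\[
\Cl(\varphi):=\sum_{n=1}^\infty\frac{\sin(n\varphi)}{n^2}=\int_\varphi^\pi\log\left(2\sin\frac t2\right)dt\qquad(0\le\varphi\le\pi).
\]
We have $\sin\frac{n\pi}{2}=\chi_{-4}(n)$ and $\sin\frac{n\pi}3=\frac{\sqrt3}2(-1)^{n+1}\chi_{-3}(n)$. The signs $(-1)^{n+1}$ multiply $L(\chi_{-3},2)$ by $1-\frac24\chi_{-3}(2)=\frac32$. Hence
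\[
\Cl\left(\frac\pi2\right)=L(\chi_{-4},2),\qquad
\Cl\left(\frac\pi3\right)=\frac{3\sqrt3}{4}L(\chi_{-3},2).
\]
Now let $k=2\sin\frac\varphi2$ with $0<\varphi\le\pi$. Replacing $x$ by $-xy$ and applying \eqref{eq:Jensen} to $k+(1-x)y$, we get
\begin{equation}\label{eq:classical}
\m(k+x+y)=\frac1\pi\int_0^\pi\log\max\left\{k,2\sin\frac t2\right\}dt=\frac{\varphi\log k+\Cl(\varphi)}{\pi}.
\end{equation}
The case $\varphi=\frac\pi3$ is \eqref{eq:Smyth}.

\section{Proofs of the evaluations}\label{sec:evaluations}

\subsection{The areal Mahler measure of $1+x+y$}\label{sec:main}

For this polynomial, Proposition \ref{prop:comparison} is identity \eqref{eq:key}. The term $I_\D$ is, up to sign, the easier of the two integrals in the proof of Lal\'in and Roy. We compute it in polar coordinates centered at $-1$, which they use for the other one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $1+x=\rho e^{i\theta}$. The disk $\D$ is given by $|\theta|\le\frac\pi2$ and $0\le\rho\le2\cos\theta=|1+e^{2i\theta}|$. Since $\int_0^Rw(\rho)\rho\,d\rho=\frac14(1-w(R)^2)$ for all $R\geq0$,
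\[
I_\D=\frac1{8\pi}\int_{-\pi/2}^{\pi/2}\left(1-w(1+e^{2i\theta})^2\right)d\theta
=\frac18-\frac18\int_\TT w(1+x)^2\,d\sigma(x).
\]
For $x=-e^{it}$ with $|t|\le\pi$, the function $w(1+x)$ equals $2\cos t-1$ if $|t|\le\frac\pi3$ and vanishes otherwise. Therefore
\begin{align*}
I_\TT+I_\D&=\frac18+\frac18\int_\TT\left(4w(1+x)-w(1+x)^2\right)d\sigma(x)\\
&=\frac18+\frac1{8\pi}\int_0^{\pi/3}(12\cos t-2\cos2t-7)\,dt=\frac{11\sqrt3}{16\pi}-\frac16.
\end{align*}
By Proposition \ref{prop:comparison}, subtracting this from \eqref{eq:Smyth} gives $\m_\D(1+x+y)$.
\end{proof}

\subsection{The areal Mahler measure of $a+bx+cy$}

With general coefficients, it is convenient to compute $I_\D$ by the divergence theorem.

\begin{proof}[Proof of Theorem \ref{thm:abc}]
Setting $y=-e^{it}$ and $z=a+bx$ in Proposition \ref{prop:comparison}, we obtain
\begin{align*}
I_\TT&=\frac1{2\pi b^2}\int_0^\pi\max\{b^2-a^2-c^2+2ac\cos t,0\}\,dt,\\
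I_\D&=\frac1{2\pi b^2c^2}\int_\Lambda(c^2-|z|^2)\,dA(z),
\end{align*}
where $\Lambda=\{z:|z|\le c,\ |z-a|\le b\}$.

Suppose first that $a,b,c$ form a nondegenerate triangle. By the law of cosines, the first integrand is positive exactly when $t<\beta$. Since $ac\sin\beta=2\Delta$,
\[
I_\TT=\frac{(b^2-a^2-c^2)\beta+4\Delta}{2\pi b^2}.
\]
The boundary of $\Lambda$ consists of the arcs $z=ce^{it}$, $|t|\le\beta$, and $z=a-be^{it}$, $|t|\le\gamma$, with outer normals $e^{it}$ and $-e^{it}$ respectively. The vector field $\frac14(2c^2-|z|^2)z$ has divergence $c^2-|z|^2$. Thus
\begin{align*}
2\pi b^2c^2I_\D&=\frac{c^4\beta}2+\frac b2\int_0^\gamma(2c^2-a^2-b^2+2ab\cos t)(b-a\cos t)\,dt\\
&=\frac{c^4\beta+b^2(2c^2-2a^2-b^2)\gamma+(a^2+5b^2-3c^2)\Delta}{2},
\end{align*}
where we used $ab\sin\gamma=2\Delta$ and $2ab\cos\gamma=a^2+b^2-c^2$. Collecting the coefficients of $\beta$, $\gamma$, and $\Delta$ in $I_\TT+I_\D$ gives the formula.

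If $a\ge b+c$, then $I_\TT=I_\D=0$. If $b\ge a+c$, then $I_\TT=(b^2-a^2-c^2)/(2b^2)$, while $\Lambda$ is the whole disk $|z|\le c$ and $I_\D=c^2/(4b^2)$. Both cases agree with the statement, and the case $c\ge a+b$ follows by symmetry.
\end{proof}

\subsection{The areal Mahler measure of $\sqrt2+x+y$}

The measure itself is now immediate, and the only work is to match it with the hypergeometric expression. The series expansion used for this is the one in \cite{LR}.

\begin{proof}[Proof of Corollary \ref{cor:sqrt2}]
Apply Theorem \ref{thm:abc} with $\beta=\gamma=\frac\pi4$ and $\Delta=\frac12$, and \eqref{eq:classical} with $\varphi=\frac\pi2$. This gives
\[
\m_\D(\sqrt2+x+y)=\frac{L(\chi_{-4},2)}\pi+\frac{\log2}4+\frac38-\frac3{2\pi}.
\]
It remains to show that $\mathcal C_{\sqrt2}=\frac{\log 2}4$. By the orthogonality of the powers of $x$,
\[
\int_\D\frac{d\mu(x)}{|\sqrt2+x|^2}=\sum_{n=0}^\infty\frac1{2^{n+1}(n+1)}=\log2.
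\]
In the coordinates $\sqrt2+x=\rho e^{i\theta}$, the disk is given by $\rho+\rho^{-1}\le2\sqrt2\cos\theta$, that is, by $|\theta|\le\frac\pi4$ and $|\log\rho|\le\arcsinh\sqrt{\cos2\theta}$. Computing the same integral in these coordinates, with $t=2\theta$, yields
\[
\frac{\log2}4=\frac1{2\pi}\int_0^{\pi/2}\arcsinh\sqrt{\cos t}\;dt.
\]
The Taylor series of $\arcsinh$ converges absolutely and uniformly on $[0,1]$. Integrating it termwise by Euler's beta integral, we find
\[
\frac{\log2}4=\sum_{j=0}^\infty(-1)^ju_j,\qquad
u_j=\binom{2j}{j}\frac{\Gamma(\frac{2j+3}4)}{4^{j+1}\sqrt\pi\,(2j+1)\,\Gamma(\frac{2j+5}4)}.
\]
Since $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$, we have
\[
u_0=\frac{\Gamma(\frac34)^2}{\sqrt{2\pi^3}},\qquad
u_1=\frac{\Gamma(\frac14)^2}{72\sqrt{2\pi^3}},\qquad
\frac{u_{j+2}}{u_j}=\frac{(\frac j2+\frac14)^2(\frac j2+\frac34)^2}{(\frac j2+\frac12)(\frac j2+1)(\frac j2+\frac54)^2}.
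\]
Hence the even and the odd values of $j$ give the first and the second term of $\mathcal C_{\sqrt2}$, respectively.
\end{proof}

\subsection{The areal Mahler measure of $y+\frac{1-x}{1+x}$}

We return to the coordinates of Section \ref{sec:main}.

\begin{proof}[Proof of Theorem \ref{thm:cayley}]
By \eqref{eq:Jensen} and Lemma \ref{lem:one}, $\m_\D(1+x)=0$. We may therefore work with
\[
P=(1-x)+(1+x)y=(y+1)+(y-1)x.
\]
Jensen's formula gives Boyd's value \cite{Boyd92}:
\[
\m(P)=\frac1\pi\int_0^\pi\log\max\left\{2\sin\frac t2,2\cos\frac t2\right\}dt=\frac2\pi\Cl\left(\frac\pi2\right).
\]
Setting $y=-e^{it}$, we get
\[
I_\TT=\frac1{2\pi}\int_0^{\pi/2}\left(1-\tan^2\frac t2\right)dt=\frac12-\frac1\pi.
\]
The function $w(\frac{1-x}{1+x})$ equals $4\re(x)/|1+x|^2$ if $\re(x)\ge0$ and vanishes otherwise. With $1+x=\rho e^{i\theta}$, the right half of $\D$ is given by $|\theta|\le\frac\pi4$ and $\sec\theta\le\rho\le2\cos\theta$. Thus
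\begin{align*}
I_\D&=\frac4\pi\int_0^{\pi/4}\int_{\sec\theta}^{2\cos\theta}\left(\cos\theta-\frac1\rho\right)d\rho\,d\theta\\
&=\frac4\pi\int_0^{\pi/4}\bigl(\cos2\theta+\log2-2\log(2\cos\theta)\bigr)\,d\theta\\
&=\frac2\pi+\log2-\frac4\pi\Cl\left(\frac\pi2\right),
\end{align*}
where the last step uses the substitution $t=\pi-2\theta$. As $\Cl(\frac\pi2)=L(\chi_{-4},2)$, Proposition \ref{prop:comparison} completes the proof.
\end{proof}

\section{Conclusion}

Proposition \ref{prop:comparison} accounts for a contrast noted in \cite{LR}. For a linear polynomial, $q$ and $s$ are constants, so $I_\TT$ and $I_\D$ are integrals of quadratic polynomials over an arc and a lens. They are elementary, and the dilogarithmic term passes unchanged from $\m$ to $\m_\D$. In Theorem \ref{thm:cayley}, the denominator $q(x)=1+x$ brings a logarithm into $I_\D$, and this changes the coefficient of $L(\chi_{-4},2)$ from $\frac2\pi$ to $\frac6\pi$.

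The argument depends on Jensen's formula and is specific to the mean of $\log|P|$. In particular, it does not give the areal zeta Mahler function of $k+x+y$, which the first proof in \cite{LNRR} determines.

\end{document}
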